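\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\di}{\diamondsuit}

\begin{document}

\title{MONOTONIC OPERATIONS BETWEEN CONVEX BODIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characterization of $L_p$ addition due to Gardner, Hug, and Weil is freed from its continuity and symmetry assumptions. It is proved that if $n\ge2$, with two trivial exceptions, an operation between origin-symmetric convex bodies in $\R^n$ is monotonic, $GL(n)$ covariant, and associative if and only if it is $L_p$ addition or polar $L_p$ addition. For arbitrary convex bodies containing the origin in their interiors, every nondegenerate operation with these three properties is shown to become one of these additions after a symmetrization. A corresponding result is obtained for all continuous, $GL(n)$-covariant, and associative operations between compact convex sets. An infinite-dimensional family of examples shows that the symmetrization cannot be dispensed with. A weak cancellation law is necessary and sufficient for the operation itself to be $L_p$ or polar $L_p$ addition, and a characterization of Minkowski addition without continuity follows.
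\end{abstract}

\section{Introduction}

Convex bodies $K$ and $L$ with the origin in their interiors can be combined by Firey's $L_p$ addition \cite{Fir62},
$$h_{K+_pL}^p=h_K^p+h_L^p,\qquad 1\le p\le\infty,$$
or by his polar $L_p$ addition \cite{Fir61}, which we write as
$$K+_{-p}L=(K^\circ+_pL^\circ)^\circ,\qquad 1\le p\le\infty.$$
The first scale runs from the Minkowski sum to the convex hull of the union, and the second from the inverse sum to the intersection.

Gardner, Hug, and Weil \cite{GHW} asked which properties single out such operations. Their main theorem, \cite[Theorem~7.9]{GHW}, says that for $n\ge2$, a continuous, $GL(n)$-covariant, associative operation between $o$-symmetric compact convex sets in $\R^n$ is either trivial or $L_p$ addition. Two restrictions are built into this statement. Firstly, continuity is required at lower-dimensional sets, where the proof takes place. This excludes the whole polar scale, by \cite[Theorem~5.2]{GHW}. Secondly, the sets are symmetric. For general sets, the problem is reduced in \cite[Section~9]{GHW} to a vector associativity equation, which is left unsolved. We address both restrictions.

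\smallskip
{\bf Theorem A}. {\em If $n\ge2$, an operation between $o$-symmetric convex bodies is monotonic, $GL(n)$ covariant, and associative if and only if it is $K*L=K$, or $K*L=L$, or $+_p$ for some $1\le|p|\le\infty$.} (See Theorem~\ref{sym}.)
\smallskip

The operations considered in \cite[Theorem~7.9]{GHW} are automatically monotonic, so Theorem~A contains that result (see Corollary~\ref{recover}). It also characterizes the polar additions, and it assumes nothing about lower-dimensional sets.

One would like the same list without symmetry, perhaps enlarged by operations $\Phi K+_p\Psi L$ for suitable maps $\Phi$ and $\Psi$, as in \cite[Example~9.5]{GHW}. This is false. Example~\ref{wild} gives continuous, $GL(n)$-covariant, associative operations that are not of this form and depend on an arbitrary function of three variables. What is true is that all the extra freedom is removed by a symmetrization.

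\smallskip
{\bf Theorem B}. {\em Let $n\ge2$ and let $*$ be a monotonic, $GL(n)$-covariant, and associative operation between convex bodies containing the origin in their interiors. Unless its restriction to $o$-symmetric bodies is one of the two trivial operations in Theorem~A, there are a $p$ with $1\le|p|\le\infty$ and a monotonic, $GL(n)$-covariant $o$-symmetrization $\di$, fixing all $o$-symmetric bodies, such that}
$$\di(K*L)=\di K+_p\di L.$$
(See Theorem~\ref{general}.)
\smallskip

The exception is a genuine one, at least in the plane (Example~\ref{degenerate}). It disappears under the hypotheses of \cite{GHW}, giving the following extension of their theorem to all compact convex sets.

\smallskip
{\bf Theorem C}. {\em If $n\ge2$, every continuous, $GL(n)$-covariant, and associative operation between compact convex sets satisfies $\di(K*L)=\di K*\di L$ for some continuous, $GL(n)$-covariant $o$-symmetrization $\di$ that fixes all $o$-symmetric sets. Either $K*L$ is independent of one of its arguments, or $\di(K*L)=\di K+_p\di L$ for some $1\le p\le\infty$.} (See Theorem~\ref{cont}.)
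\smallskip

Finally, we determine when no symmetrization is needed.

\smallskip
{\bf Theorem D}. {\em If $n\ge2$, an operation between convex bodies containing the origin in their interiors is monotonic, $GL(n)$ covariant, associative, and has the weak cancellation property if and only if it is $+_p$ for some $1\le|p|\le\infty$. An operation between arbitrary compact convex sets is monotonic, $GL(n)$ covariant, associative, and has the cancellation property if and only if it is Minkowski addition.} (See Theorems~\ref{canc} and~\ref{Mink}.)
\smallskip

Apart from \cite{GHW}, the closest earlier work is that of Milman and Rotem \cite{MR}. They study additions of closed, possibly unbounded, convex sets containing the origin. They obtain Minkowski and $L_p$ addition from monotonicity, an identity element, and further axioms, such as polynomiality of volume or a prescribed form for $K*\cdots*K$. The idea of probing an addition with unbounded sets and cancelling them afterwards, used below with slabs, should be credited to them. In Theorems~A--C, neither an identity nor the form of $K*K$ is assumed. Gardner, Parapatits, and Schuster \cite{GPS} observed that the theorem of \cite{GHW} holds for operations defined only on zonoids, still assuming continuity, and they introduced the limit identity property that appears in the proof of Theorem~\ref{canc}. Theorem~A also has an analog for positive operators in the characterizations of series and parallel addition by Nishio and Ando \cite{NA}.

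The paper is organized as follows. Sections~\ref{prelim} and~\ref{background} contain definitions and the results we quote. In Section~\ref{slabs}, an operation is extended to slabs and bounded from both sides by its effect on them. Theorems A, B, C, and D are proved in Sections~\ref{secsym}, \ref{secgen}, \ref{seccont}, and~\ref{seccanc}, respectively.

\section{Definitions and preliminaries}\label{prelim}

Throughout, $n\ge2$. The origin, unit ball, and standard basis of $\R^n$ are $o$, $B^n$, and $e_1,\dots,e_n$. As in \cite{GHW}, $\K^n$ is the class of nonempty compact convex sets, and $\K^n_s$, $\K^n_o$, and $\K^n_{oo}$ consist of those members that are $o$-symmetric, contain $o$, and contain $o$ in their interiors, respectively. We put $\K^n_{os}=\K^n_s\cap\K^n_{oo}$. Convergence is in the Hausdorff metric. The support function, radial function, and polar of $K$ are $h_K$, $\rho_K$, and $K^\circ$; see \cite{Sch} for these notions. Let
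$$\Delta K=\tfrac12(K+(-K)),\quad K^\vee=\conv(K\cup-K),\quad w_K(u)=(h_K(u),h_K(-u)).$$

Points of $\R^2$ are ordered coordinatewise, and $\bar a=(a_2,a_1)$ for $a=(a_1,a_2)$. \emph{A real number $r$ is identified with the diagonal point $(r,r)$.} For $s,t>0$ and $p\ne0$, let $\ell_p(s,t)=(s^p+t^p)^{1/p}$, with $\ell_\infty=\max$ and $\ell_{-\infty}=\min$. Homogeneous means positively homogeneous of degree 1, and increasing is meant in the weak sense.

Besides associativity and continuity, an operation $*:\C^2\to\C$ may have the following properties.

\smallskip
1. (Monotonicity) $K\subset K'$, $L\subset L'\Rightarrow K*L\subset K'*L'$.

2. ($GL(n)$ covariance) $\phi(K*L)=\phi K*\phi L$ for all $\phi\in GL(n)$.

3. (Identity) $K*\{o\}=K=\{o\}*K$.

4. (Cancellation) Each of $K*M=L*M$ and $M*K=M*L$ implies $K=L$.

5. (Weak cancellation) $K=L$ whenever $K*rB^n=L*rB^n$ for all $r>0$, and also whenever $rB^n*K=rB^n*L$ for all $r>0$.
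\smallskip

We call $*$ \emph{admissible} if it is monotonic, $GL(n)$ covariant, and associative. An \emph{$o$-symmetrization} is a map $\di:\C\to\C\cap\K^n_s$. It has the \emph{identity property} if it fixes each $o$-symmetric set.

If $*$ is admissible, so is its \emph{opposite} $(K,L)\mapsto L*K$. When $\C=\K^n_{oo}$ or $\K^n_{os}$, so is its \emph{polar} $(K,L)\mapsto(K^\circ*L^\circ)^\circ$. Covariance under $x\mapsto-x$ shows that $K*L$ is $o$-symmetric when $K$ and $L$ are. Also, for $t>0$,
\begin{equation}\label{scale}
K'\subset tK,\ L'\subset tL\quad\Rightarrow\quad K'*L'\subset t(K*L).
\end{equation}
Hence an admissible operation is continuous on $\K^n_{oo}$ or $\K^n_{os}$, though it need not extend continuously to lower-dimensional sets.

For the same reason, an increasing homogeneous function $f:(0,\infty)^2\to(0,\infty)$ is continuous. It extends continuously to $[0,\infty)^2$, since $f(s,t)=sf(1,t/s)=tf(s/t,1)\le f(1,1)\max\{s,t\}$ and $f(1,\tau)$ and $f(\tau,1)$ have limits as $\tau\to0$.

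\section{Some background results}\label{background}

The following is \cite[Theorem~2]{Pea}; see also \cite[Proposition~3.2]{GHW}.

\begin{prp}\label{pearson}
Let $f:[0,\infty)^2\to[0,\infty)$ be continuous and homogeneous, and suppose that $f(r,f(s,t))=f(f(r,s),t)$ for all $r,s,t\ge0$. Then on $(0,\infty)^2$, $f(s,t)$ is $0$, or $s$, or $t$, or $\ell_p(s,t)$ for some $-\infty\le p\ne0\le\infty$.
\end{prp}

Let $H=\{a\in\R^2:a_1+a_2\ge0\}$. The next proposition collects Lemma~4.1, Theorem~9.7 and its proof, Theorem~7.9, and Corollary~9.11 of \cite{GHW}.

\begin{prp}\label{ghw}
Let $*:(\K^n)^2\to\K^n$ be continuous and $GL(n)$ covariant.

{\rm(i)} There is a continuous sublinear $F:H^2\to\R$ such that $h_{K*L}(u)=F(w_K(u),w_L(u))$ for all $K,L\in\K^n$ and $u\in\R^n$.

{\rm(ii)} If $*$ is associative, its restriction to $\K^n_s$ is $K*L=\{o\}$, or $K*L=K$, or $K*L=L$, or $+_p$ for some $1\le p\le\infty$.

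{\rm(iii)} If $*$ has the identity property, it is Minkowski addition.
\end{prp}

For maps of one set, the following lemma appears in \cite{AS}.

\begin{lem}\label{mono}
The function $F$ in Proposition~\ref{ghw} is increasing, so $*$ is monotonic.
\end{lem}

\begin{proof}
Let $a,b\in H$ and $0\le\delta_1,\delta_2\le a_1+a_2$. Put
$$K=\conv\{a_1e_1\pm\delta_1e_2,\,-a_2e_1\pm\delta_2e_2\},\qquad L=[-b_2e_1,b_1e_1].$$
Then $w_K(e_1)=a$, $w_K(e_1\pm e_2)=a+(\delta_1,\delta_2)$, and $w_L(e_1)=w_L(e_1\pm e_2)=b$. The convexity of $h_{K*L}$ gives $F(a,b)\le F(a+(\delta_1,\delta_2),b)$. By iteration, $F(a,b)\le F(a',b)$ whenever $a\le a'$ and $a_1+a_2>0$. The last restriction is removed by continuity. The second argument is treated in the same way.
\end{proof}

\section{Operations between slabs}\label{slabs}

In this section, $*$ is an admissible operation on $\C=\K^n_{oo}$ or $\C=\K^n_{os}$. Let $\widetilde\C$ be the class of closed convex sets containing $o$ in their interiors, required to be $o$-symmetric in the second case. For $K,L\in\widetilde\C$, put $K_m=K\cap mB^n$ and define
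$$K*L=\mathrm{cl}\bigcup_{m\ge1}K_m*L_m.$$
Equivalently, $K*L$ is the closure of the union of all $K'*L'$ with $K',L'\in\C$, $K'\subset K$, and $L'\subset L$.

\begin{lem}
This extension of $*$ to $\widetilde\C$ is admissible.
\end{lem}

\begin{proof}
Only associativity needs proof. Let $N,M'\in\C$ satisfy $N\subset K*L$ and $M'\subset M$, and let $0<t<1$. Then $tN$ is a compact subset of the interior of $K*L$, so $tN\subset K_m*L_m$ for large $m$. Thus $t(N*M')\subset K_m*L_m*M_m$ for large $m$. It follows that $(K*L)*M$ is the closure of $\bigcup_mK_m*L_m*M_m$. The same holds for $K*(L*M)$.
\end{proof}

In particular, (\ref{scale}) holds on $\widetilde\C$. Let $Q=(0,\infty)^2$ if $\C=\K^n_{oo}$, and let $Q$ be the diagonal of $(0,\infty)^2$ if $\C=\K^n_{os}$. For $a\in Q$ and $u,v\ne o$, define the slab and segment
$$\Sigma_u(a)=\{x\in\R^n:-a_2\le x\cdot u\le a_1\},\qquad I_v(a)=[-a_2v,a_1v].$$

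\begin{lem}\label{sandwich}
There is an increasing, homogeneous, continuous, associative operation $\odot$ on $Q$, with $\overline{a\odot b}=\bar a\odot\bar b$, such that for all $a,b\in Q$ and $u,v\ne o$:

{\rm(i)} $\Sigma_u(a)*\Sigma_u(b)=\Sigma_u(a\odot b)$.

{\rm(ii)} If $K,L\in\widetilde\C$, $I_v(a)\subset K$, and $I_v(b)\subset L$, then $I_v(a\odot b)\subset K*L$.
\end{lem}

\begin{proof}
Let $Z(a,r)=[-a_2,a_1]\times rB^{n-1}$ and $Z=Z(a,1)*Z(b,1)$, and define $a\odot b=w_Z(e_1)$. By covariance, $Z$ is invariant under $\mathrm{diag}(1,-1,\dots,-1)$. Being convex, it therefore contains $I_{e_1}(a\odot b)$. It also contains a ball centered at $o$. With $\phi_r=\mathrm{diag}(1,r,\dots,r)$, we have
$$Z(a,r)*Z(b,r)=\phi_rZ.$$
Letting $r\to\infty$ gives (i) for $u=e_1$.

If $K$ and $L$ are as in (ii) with $v=e_1$, and $0<t<1$, then $tZ(a,r)\subset K$ and $tZ(b,r)\subset L$ for small $r$. Hence $K*L\supset t\phi_rZ\supset tI_{e_1}(a\odot b)$, and we let $t\to1$.

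Covariance gives (i) and (ii) for all $u$ and $v$. The properties of $\odot$ follow from (i), (\ref{scale}), and $\Sigma_{-u}(a)=\Sigma_u(\bar a)$.
\end{proof}

\section{Operations between $o$-symmetric convex bodies}\label{secsym}

\begin{thm}\label{sym}
An operation $*:(\K^n_{os})^2\to\K^n_{os}$ is admissible if and only if $K*L=K$ for all $K,L$, or $K*L=L$ for all $K,L$, or $*=+_p$ for some $1\le|p|\le\infty$.
\end{thm}

\begin{proof}
The listed operations are admissible. Conversely, let $*$ be admissible and put $f(s,t)=s\odot t$ for $s,t>0$. The continuous extension of $f$ to $[0,\infty)^2$ satisfies the hypotheses of Proposition~\ref{pearson}, so $f(s,t)$ is $s$, $t$, or $\ell_p(s,t)$. By Lemma~\ref{sandwich} and monotonicity,
\begin{equation}\label{bounds}
\rho_{K*L}\ge f(\rho_K,\rho_L)\quad\text{and}\quad h_{K*L}\le f(h_K,h_L).
\end{equation}
If $f(s,t)=s$, this gives $K\subset K*L\subset K$, and the case $f(s,t)=t$ is similar.

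Let $f=\ell_p$. By (\ref{bounds}), $sB^n*tB^n=\ell_p(s,t)B^n$, so the polar operation has exponent $-p$. We may therefore assume that $0<p\le\infty$. We claim that
\begin{equation}\label{action}
K*\Sigma_u(r)=\Sigma_u\bigl(\ell_p(h_K(u),r)\bigr)
\end{equation}
for $K\in\K^n_{os}$, $u\ne o$, and $r>0$.

The inclusion $\subset$ follows from Lemma~\ref{sandwich}(i). Since $\ell_p(s,t)\ge t$, Lemma~\ref{sandwich}(ii), applied to arbitrarily long segments in $u^\perp$, shows that the left-hand side contains $u^\perp$. As it is closed and convex, it is a union of hyperplanes parallel to $u^\perp$. Let $h=h_K(u)$ and choose $v\in K$ with $v\cdot u=h$. Then $I_v(1)\subset K$ and $I_v(r/h)\subset\Sigma_u(r)$. So the left-hand side contains the points $\pm\ell_p(1,r/h)v$, which lie on the two hyperplanes bounding the right-hand side. This proves (\ref{action}).

Applying (\ref{action}) to $(K*L)*\Sigma_u(r)=K*(L*\Sigma_u(r))$ and letting $r\to0$, we obtain
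$$h_{K*L}(u)=\ell_p(h_K(u),h_L(u)).$$
The right-hand side must be subadditive in $u$. Letting $K\to[-e_1,e_1]$ and $L\to[-e_2,e_2]$, and comparing its values at $e_1$, $e_2$, and $e_1+e_2$, we get $\ell_p(1,1)\le2$. Thus $p\ge1$.
\end{proof}

The next lemma passes to lower-dimensional sets.

\begin{lem}\label{lower}
Let $*$ be an admissible operation on $\C=\K^n_s$ or $\K^n_o$ with the identity property. If $*=+_p$ on $\C\cap\K^n_{oo}$, where $1\le p\le\infty$, then $*=+_p$ on $\C$.
\end{lem}

\begin{proof}
Monotonicity and approximation from outside give $K\cup L\subset K*L\subset K+_pL$. This settles the case $p=\infty$. Let $p<\infty$, $K\in\C$, and $M,M'\in\C\cap\K^n_{oo}$. Then $K*M\in\K^n_{oo}$ and
$$(K*M)+_pM'=K*(M+_pM')=(K*M')+_pM.$$
So $h_{K*M}^p-h_M^p$ is independent of $M$, and letting $M\to\{o\}$ shows that it equals $h_K^p$. Thus $K*M=K+_pM$. For $K,L\in\C$, it follows that $(K*L)+_pM=K*L*M=K+_pL+_pM$, so $K*L=K+_pL$.
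\end{proof}

\begin{cor}\label{recover}
An admissible operation on $\K^n_s$ is either identically $\{o\}$ or agrees on $\K^n_{os}$ with an operation listed in Theorem~\ref{sym}. It has the identity property if and only if it is $+_p$ on all of $\K^n_s$ for some $1\le p\le\infty$.
\end{cor}

\begin{proof}
By covariance, $B^n*B^n=cB^n$. By monotonicity, $*$ is identically $\{o\}$ if $c=0$, and maps $(\K^n_{os})^2$ to $\K^n_{os}$ if $c>0$. The identity property implies $K\cup L\subset K*L$, which leaves only $+_p$ with $p\ge1$. Now apply Lemma~\ref{lower}.
\end{proof}

A continuous $GL(n)$-covariant operation on $\K^n_s$ is an $M$-addition, and hence monotonic, by \cite[Theorem~7.6 and Corollary~7.7]{GHW}. Since the polar additions have no continuous extension to $\K^n_s$, Corollary~\ref{recover} contains \cite[Theorem~7.9]{GHW}. It also shows that monotonicity can replace continuity in \cite[Corollary~7.10]{GHW}. Without the identity property, the values on bodies do not determine the operation: one may take $K*L=K+L$ if $K,L\in\K^n_{os}$ and $K*L=\{o\}$ otherwise.

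\begin{ex}\label{needed}
Each of the three properties is needed in Theorem~\ref{sym}. The operation $2K+L$ lacks only associativity. If $m(K)$ is the mean of $h_K$ over the unit sphere, then
$$K*L=K+L+2\sqrt{m(K)m(L)}\,B^n$$
satisfies $\sqrt{m(K*L)}=\sqrt{m(K)}+\sqrt{m(L)}$. It is associative and monotonic but not $GL(n)$ covariant.

Finally, let $v(K)$ be the product of the volumes of $K$ and $K^\circ$, let $\Phi K=v(K)K$, and put $K*L=\Phi^{-1}(\Phi K+\Phi L)$. This operation is $GL(n)$ covariant, associative, and continuous on $\K^n_{os}$. It satisfies $K*K=2K$, but $K*L\ne K+L$ when $v(K)\ne v(L)$. So continuity on bodies alone cannot replace monotonicity.
\end{ex}

\section{Operations between arbitrary convex bodies}\label{secgen}

\begin{thm}\label{general}
Let $*:(\K^n_{oo})^2\to\K^n_{oo}$ be admissible, and suppose that its restriction to $\K^n_{os}$ is $+_p$, where $1\le|p|\le\infty$. Then there is a monotonic, $GL(n)$-covariant $o$-symmetrization $\di:\K^n_{oo}\to\K^n_{os}$ with the identity property such that
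\begin{equation}\label{hom}
\di(K*L)=\di K+_p\di L\quad\text{for all }K,L\in\K^n_{oo}.
\end{equation}
\end{thm}

Together with Theorem~\ref{sym}, this is Theorem~B. If $\di'$ serves for the polar operation, then $K\mapsto(\di'(K^\circ))^\circ$ serves for $*$. We may therefore assume that $p\ge1$. We may also replace $*$ by its opposite.

Fix $u\ne o$, and let $\mathcal D$ consist of the closed convex sets $K$ with $o$ in their interiors and $h_K(\pm u)<\infty$. This class is closed under $*$. For $K\in\mathcal D$ and $a\in Q=(0,\infty)^2$, the set $K*\Sigma_u(a)$ belongs to $\mathcal D$ and contains $u^\perp$, by (\ref{action}) and monotonicity. Hence
\begin{equation}\label{isslab}
K*\Sigma_u(a)\text{ is a slab }\Sigma_u(c)\text{ for some }c\in Q.
\end{equation}

Suppose first that $p<\infty$. Put $T(a)=\Sigma_u(a_1^{1/p},a_2^{1/p})$, and define $K[a]\in Q$ and $a\bullet b\in Q$ by
$$K*T(a)=T(K[a]),\qquad T(a)*T(b)=T(a\bullet b).$$
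Then $(K*L)[a]=K[L[a]]$. The operation $\bullet$ is independent of $u$, has the properties of $\odot$ listed in Lemma~\ref{sandwich}, and satisfies $r\bullet s=r+s$ on the diagonal.

By (\ref{scale}), $K[ta]\le tK[a]$ for $t\ge1$. So $K[a]$ is continuous in $a$. Moreover, as $r\to\infty$,
\begin{equation}\label{stable}
a^{(r)}=r+O(1),\quad b^{(r)}=a^{(r)}+o(1)\quad\Rightarrow\quad K[b^{(r)}]=K[a^{(r)}]+o(1).
\end{equation}
Indeed, $t^{-1}a^{(r)}\le b^{(r)}\le ta^{(r)}$ with $t=1+o(1/r)$, while $K[a^{(r)}]=O(r)$.

\begin{lem}\label{additive}
Let $p<\infty$. For $K\in\mathcal D$, the limit
$$\lambda(K)=\lim_{r\to\infty}(K[r]-r)$$
exists in $Q$. After replacing $*$ by its opposite if necessary, a choice that does not depend on $u$, we have $\lambda(K*L)=\lambda(K)+\lambda(L)$ for all $K,L\in\mathcal D$.
\end{lem}

\begin{proof}
We have $K[r+s]=K[r]\bullet s$, and both coordinates of $a\bullet s$ lie between $\min_ia_i+s$ and $\max_ia_i+s$. Thus the larger coordinate of $K[r]-r$ decreases with $r$, and the smaller one increases. If they agree for some $r$, they are constant from then on. Otherwise, by continuity, the same coordinate is the larger one for all $r$. So the limit exists in $Q$.

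Write $\lambda(a)=\lambda(T(a))$, and let $\lambda'(a)=\lim_{r\to\infty}(r\bullet a-r)$ be the same quantity for the opposite operation. Both maps on $Q$ are independent of $u$, are homogeneous, fix the diagonal, and commute with $a\mapsto\bar a$.

Suppose that $\lambda(a)$ is diagonal for all $a\in Q$. Then $\lambda(L)=\lambda(L[1])-1$ is diagonal for each $L\in\mathcal D$, and (\ref{stable}) gives
$$K[L[r]]=K[r+\lambda(L)]+o(1)=r+\lambda(L)+\lambda(K)+o(1),$$
as required. If $\lambda'$ takes only diagonal values, we pass to the opposite operation.

It remains to consider the case when $\lambda$ and $\lambda'$ both take a nondiagonal value. Then every $z\in\R^2$ can be written as $z=\lambda(a)-s$, and also as $z=\lambda'(a')-s'$, with $a,a'\in Q$ and $s,s'\in\R$. Thus
\begin{equation}\label{rep}
r+z=a\bullet(r-s)+o(1)=(r-s')\bullet a'+o(1).
\end{equation}
By (\ref{stable}) and the first of these expressions, the limit
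\begin{equation}\label{G}
G_K(z)=\lim_{r\to\infty}(K[r+z]-r)=\lambda(K*T(a))-s
\end{equation}
exists. It is increasing in $K$ and in $z$. Moreover,
$$G_K(0)=\lambda(K),\qquad G_K(z+t)=G_K(z)+t\quad(t\in\R),$$
and $G_{K*L}$ is the composition $G_KG_L$, by (\ref{stable}). We shall show that each $G_K$ is a translation, which will complete the proof.

For $t>0$, the second expression in (\ref{rep}) gives
$$t\bullet(r+z)=(t+r-s')\bullet a'+o(1)=t+r+z+o(1).$$
So $G_{T(t)}(z)=z+t$, and hence $G_{K*T(t)}=G_K+t$. Since $K*T(1)$ lies between two $o$-symmetric slabs, $G_K(z)-z$ is bounded. If $\lambda(K)=c$ is diagonal and $\ee>0$, then
$$T(t+c-\ee)\subset K*T(t)\subset T(t+c+\ee)$$
for large $t$. Therefore $G_K(z)=z+c$ in this case.

Now let $K\in\mathcal D$ be arbitrary and put $d(z)=z_1-z_2$. As $G_K$ commutes with diagonal translations, $d(G_K(z))=g_K(d(z))$ for some $g_K:\R\to\R$. For $t\ge0$,
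\begin{equation}\label{incr}
G_K(z+(t,0))-G_K(z)\in[0,t]^2,
\end{equation}
because $z\le z+(t,0)\le z+t$. So $g_K$ is $1$-Lipschitz. It is at bounded distance from the identity, and hence surjective.

Choose $z$ such that $G_K(z)$ is diagonal. By (\ref{G}), there is a slab $L=T(a)$ such that $\lambda(K*L)$ is diagonal. By the special case just treated, $g_Kg_L$ is the identity. Since $g_K$ and $g_L$ are $1$-Lipschitz and $g_L$ is surjective, $g_K$ is an isometry of $\R$. Being at bounded distance from the identity, it is a translation. The difference in (\ref{incr}) therefore has $d$-value $t$, and so equals $(t,0)$. Together with $G_K(z+t)=G_K(z)+t$, this yields $G_K(z)=z+\lambda(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for $1\le p<\infty$]
For $K\in\K^n_{oo}$, let $\mu(K,u)>0$ be the mean of the two coordinates of $\lambda(K)$. It is even in $u$ and increasing in $K$. By Lemma~\ref{additive}, covariance, and (\ref{action}),
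$$\mu(K*L,u)=\mu(K,u)+\mu(L,u),\qquad\mu(\phi K,u)=\mu(K,\phi^tu),$$
and $\mu(M,u)=h_M(u)^p$ for $M\in\K^n_{os}$. It suffices to show that $\mu(K,\cdot)^{1/p}$, extended by $0$ at $o$, is a support function, for we can then take it to be $h_{\di K}$.

Let $N=K*(-K)$, and let $N_k=N*\cdots*N*B^n$, with $k$ copies of $N$. Fix $u$ and write $\mu=\mu(K,u)$. Since $\lambda(-K)=\overline{\lambda(K)}$, the point $\lambda(N)=2\mu$ is diagonal. Given $\ee>0$, choose $r_0\ge|u|^p$ such that $N[r]\le r+2\mu+\ee$ for all $r\ge r_0$. As $B^n\subset T(r_0)$, induction gives $N_k\subset T(r_0+k(2\mu+\ee))$. Consequently,
$$2k\mu\le\mu(N_k,u)\le\mu(N_k^\vee,u)=h_{N_k^\vee}(u)^p\le r_0+k(2\mu+\ee).$$
Thus $\mu(K,\cdot)^{1/p}$ is the pointwise limit of the support functions of $(2k)^{-1/p}N_k^\vee$, and so is sublinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for $p=\infty$]
Here $r\odot s=\max\{r,s\}$ on the diagonal. Define $\alpha,\beta:Q\to Q$ by
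$$\alpha(a)=\lim_{\ee\to0}a\odot\ee,\qquad\beta(a)=\lim_{\ee\to0}\ee\odot a.$$
These maps are increasing and homogeneous, hence continuous. They fix the diagonal and commute with $a\mapsto\bar a$. They are idempotent, since $\alpha(a)\odot\ee=\lim_{\delta\to0}a\odot\delta\odot\ee=a\odot\ee$, and similarly for $\beta$. So the fixed set of each map is its image, a cone on which $a_1/a_2$ ranges over an interval invariant under $t\mapsto1/t$. The two fixed sets are therefore nested. Passing to the opposite operation if necessary, we assume that $\beta$ fixes every fixed point of $\alpha$.

Let $K,L\in\K^n_{oo}$ and $\Sigma=\Sigma_u(r)$, where $r>0$. By (\ref{isslab}), $L*\Sigma=\Sigma_u(a)$ for some $a\in Q$. By associativity, $a\odot\ee=a$ for $\ee\le r$. Hence $\alpha(a)=a$, so $\beta(a)=a$, and $\ee\odot a\ge a$ for all $\ee>0$. Lemma~\ref{sandwich}(ii), with $v\cdot u=1$, now shows that the slab $K*\Sigma_u(a)$ contains $I_v(a)$. Thus $K*L*\Sigma\supset L*\Sigma$. Also, $L*\Sigma\supset\Sigma$ and $K*\Sigma\supset\Sigma$, by (\ref{action}) and monotonicity, so $K*L*\Sigma\supset K*\Sigma$. It follows that
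\begin{equation}\label{iff}
K*L*\Sigma=\Sigma\quad\Longleftrightarrow\quad K*\Sigma=\Sigma\text{ and }L*\Sigma=\Sigma.
\end{equation}

The set of $r>0$ with $K*\Sigma_u(r)=\Sigma_u(r)$ contains $h_{K^\vee}(u)$ and no number less than $h_{K\cap-K}(u)$. It is closed, by (\ref{scale}). It contains $s$ whenever it contains some $r\le s$, because $\Sigma_u(r)*\Sigma_u(s)=\Sigma_u(s)$. So it is an interval $[\mu(K,u),\infty)$. The function $\mu$ is even in $u$ and increasing in $K$. It satisfies $\mu(\phi K,u)=\mu(K,\phi^tu)$, and $\mu(M,u)=h_M(u)$ for $M\in\K^n_{os}$. By (\ref{iff}),
$$\mu(K*L,u)=\max\{\mu(K,u),\mu(L,u)\}.$$

Let $W=\bigcap_{u\ne o}\Sigma_u(\mu(K,u))\in\K^n_{os}$. By monotonicity, $K*W$ lies in each of these slabs, so $K*W\subset W$. Therefore
$$\mu(K,u)\le\mu(K*W,u)\le\mu(W,u)=h_W(u)\le\mu(K,u).$$
Hence $\mu(K,\cdot)=h_W$, and we take $\di K=W$.
\end{proof}

If the restriction of $*$ to $\K^n_{os}$ is trivial, one might still expect that $\di(K*L)=\di K*\di L$ for some $\di$ with the identity property. This can fail.

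\begin{ex}\label{degenerate}
Let $n=2$ and
$$D_\delta=\{x:x_1,x_2\ge-\delta,\ x_1+x_2\le1\},\qquad S=\{x:|x_1-x_2|\le1\}.$$
For $K\in\K^2_{oo}$, let $E(K)$ be the ellipse of maximal area in $\Delta K$, and let $A(K)$ be its area.

If $K\subset D_\delta$ and $\Delta K\not\subset S$, then $K$ contains $o$ and points within $O(\delta)$ of $e_1$ and $e_2$. As $\delta\to0$, such bodies $K$ tend to the triangle $D_0$, and $E(K)$ tends to the maximal ellipse in the hexagon $\Delta D_0$. This ellipse lies in the interior of $S$, since the hexagon lies in $S$ and meets its boundary only at two vertices. We can therefore fix $0<\delta<1/2$ so that every $K\in\K^2_{oo}$ with $K\subset D_\delta$ satisfies $E(K)\subset S$, and has area at least $1/4$ unless $\Delta K\subset S$. Define
$$K*L=\Delta K\cap\bigcap\{\phi S:\ \phi\in GL(2),\ K\subset\phi D_\delta,\ |\det\phi|\ge A(L)\}.$$

This operation is monotonic and $GL(2)$ covariant, with $o$-symmetric values. Since $E(K)\subset K*L\subset\Delta K$, we have $A(K*L)=A(K)$. Each $o$-symmetric subset of $D_\delta$ lies in $S$, so $K*L=K$ for $K\in\K^2_{os}$. Hence $(K*L)*M=K*L=K*(L*M)$.

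Now take $K=D_\delta$. If $A(L)\le1$, then $K*L\subset S$, so $K*L\ne\Delta K$. If $A(L)$ is large, then $\phi^{-1}K$ has area less than $1/4$ for each $\phi$ in the intersection, so $K*L=\Delta K$. But $\di(K*L)=\di K*\di L$ would imply that $K*L=\di K$ for all $L$.
\end{ex}

\section{Operations between arbitrary compact convex sets}\label{seccont}

\begin{thm}\label{cont}
Let $*:(\K^n)^2\to\K^n$ be continuous, $GL(n)$ covariant, and associative. Then there is a continuous, $GL(n)$-covariant $o$-symmetrization $\di:\K^n\to\K^n_s$ with the identity property such that $\di(K*L)=\di K*\di L$ for all $K,L\in\K^n$. Moreover, one of the following holds for all $K,L\in\K^n$: $K*L=\{o\}$, or $K*L=K*\{o\}$, or $K*L=\{o\}*L$, or $\di(K*L)=\di K+_p\di L$, for some fixed $1\le p\le\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{mono}, $*$ is admissible. Let $F$ be as in Proposition~\ref{ghw}(i). We go through the cases in Proposition~\ref{ghw}(ii).

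If $*$ is identically $\{o\}$ on $\K^n_s$, the same is true on $\K^n$ by monotonicity, and we take $\di=\Delta$. If $K*L=K$ on $\K^n_s$, then $F(0,r)=0$ for $r\ge0$, and so $F(0,b)\le0$ for $b\in H$. For $a,b\in H$ and large $r$,
$$F(a,b)\le F(a,0)+F(0,b)\le F(a,0)\le F(a,b+r)\le F(a,b)+F(0,r)=F(a,b).$$
Thus $K*L=K*\{o\}$, and we take $\di K=\Delta(K*\{o\})$. The case $K*L=L$ is similar.

Now let $*=+_p$ on $\K^n_s$. By monotonicity, $\K^n_o$ and $\K^n_{oo}$ are closed under $*$. Let $\di_0$ be the map constructed in Theorem~\ref{general}. By Proposition~\ref{ghw}(i), the parameters of the slabs $K*\Sigma_u(a)$ and $\Sigma_u(a)*K$ depend only on $a$ and $w_K(u)$. The construction therefore gives $h_{\di_0K}(u)=g(w_K(u))$ for an increasing homogeneous function $g$ on $(0,\infty)^2$. Since $g$ extends continuously to $[0,\infty)^2$, the map $\di_0$ extends continuously to $\K^n_o$. Its covariance, its identity property, and (\ref{hom}) persist there.

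It remains to deal with sets that do not contain $o$. Let $\alpha K=K*\{o\}$ and $\beta K=\{o\}*K$. These maps are idempotent and fix $o$-symmetric sets. We have $w_{\alpha K}(u)=\alpha(w_K(u))$, where $\alpha(a)=(F(a,0),F(\bar a,0))$ is an increasing sublinear map of $H$. Let $A\subset H$ be its fixed set, and let $A'$ be the corresponding set for $\beta$. Both are cones that contain the diagonal of $H$ and are symmetric about it.

We claim that they are convex. If $c$ is a sum of two points of $A$, then $\alpha(c)\le c$ and $\alpha(\bar c)\le\bar c$. On the other hand, $\alpha(c)+\alpha(\bar c)\ge\alpha(c+\bar c)=c+\bar c$. So $c\in A$, and the same argument applies to $A'$. Consequently $A$ and $A'$ are nested, and by passing to the opposite operation we may assume that $A\subset A'$. Then $\beta\alpha L=\alpha L$ for all $L$, and
\begin{equation}\label{alpha}
\alpha(K*L)=K*\alpha L=K*\{o\}*\alpha L=\alpha K*\alpha L.
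\end{equation}

If $A\subset[0,\infty)^2$, then $\alpha K\in\K^n_o$ for all $K$, and by (\ref{alpha}) we may take $\di=\di_0\alpha$. Otherwise, $A$ contains a point $a$ with $a_2<0$. Both $a/a_1$ and $a/|a_2|$ are fixed points that are at least $(1,-1)$. Hence $\alpha(1,-1)\le(1,-1)$, and equality holds because $\alpha(1,-1)\in H$. By convexity, $A=A'=H$. So $*$ has the identity property and is Minkowski addition, by Proposition~\ref{ghw}(iii). In this case we take $\di=\Delta$.
\end{proof}

The theorem also applies to operations on $\K^n_o$, which can be extended to $\K^n$ by first replacing each set $K$ by $\conv(K\cup\{o\})$.

We now show that $p$ and $\di$ are far from determining the operation. A simple example is
$$K*L=\conv\bigl((K+L)\cup(K+(-L))\cup((-K)+L)\bigr).$$
This is associative, since either bracketing of $K*L*M$ is the convex hull of the seven sets $\pm K\pm L\pm M$ in which not all signs are negative. Here $K*\{o\}=\{o\}*K=K^\vee$ is always $o$-symmetric, yet $[o,x]*[o,x]=[-x,2x]$. The same phenomenon occurs in an infinite-dimensional family.

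\begin{ex}\label{wild}
For $z=(a,b)\in\R^2\times\R^2$, let $\bar z=(\bar a,\bar b)$. Let $\eta$ be any smooth function on the unit sphere of $\R^4$ that satisfies $\eta(\bar z)=-\eta(z)$ and has compact support in
$$\{(a,b)\in(0,\infty)^4:\ a_1/a_2\notin[1/2,2],\ b_1/b_2\notin[1/2,2]\}.$$
Put $F(0)=0$ and
$$F(z)=|z|\bigl(1/2+\ee\eta(z/|z|)\bigr)^{1/2}.$$
On the unit sphere, the Hessian of $|z|$ is uniformly positive definite on $z^\perp$, and its first partial derivatives are bounded below by a positive constant on the support of $\eta$. So for small $\ee$, the function $F$ is sublinear, is increasing on $[0,\infty)^4$, and satisfies $1/2\le F(z)/F(\bar z)\le2$ for $z\ne0$.

Let $w_K^+$ be the coordinatewise positive part of $w_K$. Then
$$h_{K*L}=F(w_K^+,w_L^+)$$
defines a continuous $GL(n)$-covariant operation on $\K^n$, and
$$|w_{K*L}^+|^2=|w_K^+|^2+|w_L^+|^2.$$
By the bound on $F(z)/F(\bar z)$, the term $\eta$ vanishes whenever one of the two sets is itself a product. Hence both bracketings of $K*L*M$ have the support function
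$$\bigl((|w_K^+|^2+|w_L^+|^2+|w_M^+|^2)/2\bigr)^{1/2},$$
and $*$ is associative.

All these operations satisfy (\ref{hom}) with $p=2$ and the same map $\di K=K*\{o\}=\{o\}*K$. Different functions $\ee\eta$ give different operations, already on $\K^n_{oo}$. If $\ee\eta\ne0$, some values $K*L$ are not $o$-symmetric. Then $*$ is not of the form $\Phi K+_q\Psi L$ with $q\ge1$ and $GL(n)$-covariant maps $\Phi,\Psi:\K^n\to\K^n_o$, since taking $L=\{o\}$ or $K=\{o\}$ would give $\Phi=\Psi=\di$.
\end{ex}

\section{Operations having the cancellation property}\label{seccanc}

\begin{thm}\label{canc}
An operation $*:(\K^n_{oo})^2\to\K^n_{oo}$ is admissible and has the weak cancellation property if and only if $*=+_p$ for some $1\le|p|\le\infty$.
\end{thm}

\begin{proof}
These additions have the stated properties. Conversely, weak cancellation rules out the trivial cases of Theorem~\ref{sym} and is inherited by the polar operation. So we may assume that $*=+_p$ on $\K^n_{os}$, with $1\le p\le\infty$.

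Let $K\in\K^n_{oo}$. As $\ee\to0$, the bodies $K*\ee B^n$ decrease to a body $K'\supset K\cap-K$. By continuity on $\K^n_{oo}$,
$$K'*rB^n=\lim_{\ee\to0}K*(\ee B^n*rB^n)=K*rB^n$$
for all $r>0$. Hence $K'=K$. Similarly, $\ee B^n*K$ decreases to $K$. If $K$ is the cylinder $Z(a,1)$ from the proof of Lemma~\ref{sandwich}, the two parts of that lemma give $w_{K*\ee B^n}(e_1)=a\odot\ee$, and likewise on the other side. Therefore
\begin{equation}\label{limid}
\lim_{\ee\to0}a\odot\ee=a=\lim_{\ee\to0}\ee\odot a\quad\text{for all }a\in Q.
\end{equation}

For any $K\in\K^n_{oo}$, the slab $K*\Sigma_u(\ee)$ contains $K*\delta B^n\supset K$ for small $\delta$, and so contains $\Sigma_u(w_K(u))$. Thus, for $b\in Q$,
$$K*\Sigma_u(\ee\odot b)=K*\Sigma_u(\ee)*\Sigma_u(b)\supset\Sigma_u(w_K(u)\odot b).$$
Letting $\ee\to0$ and using (\ref{limid}) and (\ref{scale}), we get $K*\Sigma_u(b)\supset\Sigma_u(w_K(u)\odot b)$. The reverse inclusion follows from Lemma~\ref{sandwich}(i). Associativity now gives $w_{K*L}(u)\odot b=w_K(u)\odot w_L(u)\odot b$. Taking $b=\ee\to0$, we obtain
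$$h_{K*L}(u)=F(w_K(u),w_L(u)),$$
where $F(a,b)$ is the first coordinate of $a\odot b$.

Take $K=[-a_2,a_1]\times[-a'_2,a'_1]\times[-1,1]^{n-2}$, and define $L$ similarly from $b$ and $b'$. The subadditivity of $h_{K*L}$ at $e_1$ and $e_2$ yields
$$F(a+a',b+b')\le F(a,b)+F(a',b').$$
With $b'=\ee\to0$, (\ref{limid}) gives $F(a+a',b)\le F(a,b)+a'_1$. Letting $a'_1\to0$, we see that the increasing function $F$ is independent of $a_2$. Similarly, it is independent of $b_2$. So $F(a,b)$ equals its value at the diagonal points $a_1$ and $b_1$, which is $\ell_p(a_1,b_1)$.
\end{proof}

\begin{thm}\label{Mink}
An operation $*:(\K^n)^2\to\K^n$ is admissible and has the cancellation property if and only if it is Minkowski addition.
\end{thm}

\begin{proof}
Minkowski addition has these properties. Conversely, covariance gives $\{o\}*\{o\}=\{o\}$, so associativity and cancellation imply the identity property. Thus $K\subset K*L$ whenever $o\in L$, and similarly on the other side. By Theorem~\ref{canc} and Lemma~\ref{lower}, $*=+_p$ on $\K^n_o$ for some $p\ge1$. Cancellation excludes $p=\infty$.

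We first show that there is an $r>0$ such that
\begin{equation}\label{inverse}
\{x\}*[-rx,o]=[o,x]\quad\text{for all }x\in\R^n.
\end{equation}
By covariance, it suffices to treat one $x\ne o$. Let $J_t=[-tx,o]$. The set $\{x\}*J_1$ contains $x$, lies in $[o,x]*J_1=[-x,x]$, and differs from $\{x\}*\{o\}$. So it contains $\tau x$ for some $0<\tau<1$. By scaling and induction,
$$\tau^kx\in\{x\}*J_1*J_\tau*\cdots*J_{\tau^{k-1}}\subset\{x\}*J_R,$$
where $R^p=1/(1-\tau^p)$. Hence $\{x\}*J_R$ contains $o$ and $x$. It lies in $[-Rx,x]$, so it equals $[-cx,x]=[o,x]*J_c$ for some $0\le c\le R$. Write $J_R=J_r*J_c$, where $r^p=R^p-c^p$, and cancel $J_c$. This gives (\ref{inverse}), and $r>0$ because $\{x\}\ne[o,x]$.

By (\ref{inverse}) and monotonicity, for each $K\in\K^n$ there is a $J\in\K^n_o$ with $K*J\in\K^n_o$. For $L\in\K^n_o$, we then have $K*L*J=K*J*L=L*K*J$, so $K$ commutes with $L$. It follows that
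$$\mu_K=h_{K*J}^p-h_J^p$$
is independent of the choice of $J$, and that $\mu_{K*L}=\mu_K+\mu_L$ for all $K,L\in\K^n$. Any two sets admit a common $J$, so $K\mapsto\mu_K$ is increasing, and it is injective by cancellation. We have $\mu_K=h_K^p$ on $\K^n_o$. By (\ref{inverse}), $\mu_{\{x\}}(u)=\varphi(x\cdot u)$, where $\varphi(t)=t^p$ for $t\ge0$ and $\varphi(t)=-r^p|t|^p$ for $t\le0$. Comparing $K$ with its points and with $\conv(K\cup\{o\})$, we obtain
\begin{equation}\label{mub}
\varphi(h_K)\le\mu_K\le\max\{h_K,0\}^p.
\end{equation}
In particular, $h_K^p=\mu_K$ wherever $\mu_K>0$.

Let $K=\{e_1\}*[-e_2,e_2]$, so that $\mu_K(u)=\varphi(u_1)+|u_2|^p$. For $0<rs<t$, we get
$$h_K(-se_1+te_2)=(t^p-r^ps^p)^{1/p}.$$
This is strictly concave in $s$ if $p>1$, so $p=1$. The same formula then shows that $K$ contains a point $z$ with $z_1=r$. The inequality $\varphi(z\cdot u)\le\mu_K(u)$ reads $r\le1$ at $u=e_1$ and $-r^2\le-r$ at $u=-e_1$. Thus $r=1$ and $\varphi(t)=t$.

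Finally, let $K\in\K^n$ be arbitrary. For $x\in K$, the set $K'=\{x\}*(K-x)$ contains $x$ and satisfies $\mu_{K'}=h_K$. By injectivity, $K'$ is independent of $x$, so $K\subset K'$. By (\ref{mub}), $K'\subset K$. Hence $\mu_K=h_K$ for every $K$, and $h_{K*L}=h_K+h_L$.
\end{proof}

In contrast with Proposition~\ref{ghw}(iii), the identity property cannot replace cancellation in Theorem~\ref{Mink}. To see this, let $\{o\}$ act as an identity and put $K*L=K^\vee+L^\vee$ for all other pairs.

\end{document}
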